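\documentclass{amsart}
\usepackage{amssymb}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\TT{\mathbb{T}}
\def\Hom{\operatorname{Hom}}
\def\Tw{\operatorname{Tw}}
\def\Perf{\operatorname{Perf}}
\def\Lotimes{\otimes^{\mathbf L}}

\newtheorem*{question}{Question}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A note on smooth and non-smooth enhancements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Over an arbitrary field $k$ we construct a $k$-linear triangulated category which has both a smooth and a non-smooth enhancement. This settles a question raised by Lunts.
\end{abstract}
\maketitle

In his paper on categorical resolutions, Lunts calls the derived category of a dg-algebra $A$ smooth if $A$ is smooth, that is, perfect as an $A$-bimodule. He has to make the enhancement part of the data, because the following is left open there:

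\begin{question} \cite[\S3.4]{Lunts}
Let $A$ and $B$ be dg-algebras over a field $k$ such that $D(A)$ and $D(B)$ are equivalent as $k$-linear triangulated categories. If $A$ is smooth, must $B$ be smooth?
\end{question}

We show that the answer is no for every field.\footnote{Non-uniqueness of enhancements as such is known. Examples over $\ZZ$ are due to Schlichting \cite{Schlichting} and Dugger--Shipley \cite{DS}, and examples over a field to Rizzardo--Van den Bergh \cite{RV1}. The closest earlier work is that of Rizzardo--Symons--Van den Bergh \cite{RSV}, who glue two copies of a field along a bimodule with two distant cohomology groups. We use the same kind of gluing, and their method of comparing triangulated structures (Lemma \ref{lem:equivalence}). What is new here is a choice of rings and of a perfect bimodule for which passing to cohomology destroys perfectness without changing the triangulated category.}
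More precisely, \emph{over any field $k$ there is a smooth dg-algebra $A$ such that $B=H^\ast(A)$, with zero differential, is not smooth, while there is a $k$-linear exact equivalence $D(A)\cong D(B)$.} Passing to compact objects gives $\Perf(A)\cong\Perf(B)$ as well. Unless $k$ is algebraic over a finite field, our $A$ is even homotopically finitely presented,\footnote{We abbreviate this to ``hfp''. It means that the derived mapping space out of $A$ commutes with filtered homotopy colimits of dg-algebras. An hfp dg-algebra is smooth \cite[Prop.\ 2.14]{TV}. Unless stated otherwise, modules are right modules and $\otimes$ is taken over $k$.} so this finiteness condition depends on the enhancement too.

\begin{example}\label{ex:main}
Fix $n\ge 28$ and put $r=n+1$. Assume first that $k$ is not algebraic over a finite field. Then $k$ contains $\QQ$ or $\FF_p(x)$, so we may choose multiplicatively independent elements $q_{ij}\in k^\times$ for $1\le i<j\le r$. Put
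\[
Q=k\langle y_1^{\pm1},\dots,y_r^{\pm1}\rangle/(y_iy_j-q_{ij}y_jy_i)_{i<j},\qquad
T=k\langle s,t\rangle/(ts-1),\qquad S=T^{\otimes r}.
\]
Let $s_i,t_i$ be the generators of the $i$'th factor of $S$. These algebras live in cohomological degree zero. We give $Q$ and $S$ an additional $\ZZ^r$-grading, called the weight: $y_i$ and $t_i$ have as weight the $i$'th basis vector, and $s_i$ has the opposite weight. Each weight space $Q_a$ is spanned by a unit. For a weight graded complex $R$ we write
\[
R^q=\bigoplus_{a\in\ZZ^r}R_a\otimes Q_a\subset R\otimes Q.
\]
If $R$ is a dg-algebra then $R^q$ is a dg-subalgebra of $R\otimes Q$. Put $\Lambda=S^q$. By Lemma~\ref{lem:dimension} below, $Q$ has right global dimension $\le 1$ and $\Lambda$ has right global dimension $\le 2$.

Right multiplication by $s_1-s_r,\dots,s_n-s_r$ defines $n$ commuting endomorphisms of the left $S$-module $S$. Let $C$ be their Koszul complex. It consists of free left $S$-modules of finite rank, placed in degrees $-n,\dots,0$. Put
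\[
X=C\otimes Q,
\]
with $\Lambda\subset S\otimes Q$ acting on the left and $Q$ acting on the right. Multiplication gives an isomorphism of bimodules $\Lambda\otimes Q\to S\otimes Q$, since it maps each $(S_a\otimes Q_a)\otimes Q$ bijectively onto $S_a\otimes Q$. So $X$ is a bounded complex of free $\Lambda$-$Q$-bimodules of finite rank.

Let $Y=H^\ast(X)=H^\ast(C)\otimes Q$. By Lemma \ref{lem:koszul}, $Y$ is concentrated in degrees $0$ and $-n$, and $Y^{-n}$ is the union of an infinite strictly increasing chain of sub-bimodules. In particular $Y^{-n}$ is not finitely generated as a bimodule. Our two dg-algebras are
\[
A=\begin{pmatrix}\Lambda&X\\0&Q\end{pmatrix},\qquad
B=H^\ast(A)=\begin{pmatrix}\Lambda&Y\\0&Q\end{pmatrix}.
\]
By Lemma \ref{lem:hfp}, $A$ is hfp, and hence smooth.

Next we check that $B$ is not smooth (see \cite[Thm 3.24]{LS} for the general criterion). Let $f_1,f_2\in B$ be the diagonal idempotents, and regard $\Lambda$ and $Q$ as quotients of $B$. Then $f_2B=Q$, and there is an exact sequence of $\Lambda$-$B$-bimodules
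\begin{equation}\label{eq:ses}
0\to Y\to f_1B\to\Lambda\to 0.
\end{equation}
We have $f_1B\Lotimes_BQ=0$ and $Y\Lotimes_BQ=Y\Lotimes_Qf_2B\Lotimes_BQ=Y$. Thus the functor $\Lambda\Lotimes_B-\Lotimes_BQ$ sends the diagonal bimodule $B$ to $Y[1]$. It sends $B\otimes B$ to $\Lambda\otimes Q$, so it preserves perfect bimodules. If $B$ were smooth then $Y$ would be perfect over the ordinary ring $\Lambda^{\mathrm{op}}\otimes Q$. As $Y$ has zero differential, $Y^{-n}$ is up to shift a direct summand of $Y$. It would then be perfect, hence finitely generated, which it is not.

It remains to compare the derived categories. For this we bound the global dimension of $B$. Since $Q=f_2B$ is projective over $B$, every graded $Q$-module has projective dimension $\le1$ over $B$. By \eqref{eq:ses}, $\Lambda$ has projective dimension $\le 2$ over $B$, and so every graded $\Lambda$-module has projective dimension $\le 4$ over $B$. A graded $B$-module $Z$ is an extension of the $\Lambda$-module $Z/Zf_2$ by the $Q$-module $Zf_2$. Hence $B$ has graded right global dimension $\le4$. As $B$ is concentrated in degrees $0$ and $-n$, and $n\ge 6\cdot4+4$, Lemma \ref{lem:equivalence} provides a $k$-linear exact equivalence $D(A)\cong D(B)$.

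Finally let $k$ be any field. Carry out the construction over $K=k(x)$ and view $A$ and $B$ as dg-algebras over $k$. The equivalence is $K$-linear, hence $k$-linear. The bimodule $A\otimes_KA$ is quasi-isomorphic to the cone of $x\otimes1-1\otimes x$ acting on $A\otimes_kA$. So $A$, being smooth over $K$, is smooth over $k$. Finite generation of the bimodule $Y^{-n}$ does not depend on the ground field, so the argument above also shows that $B$ is not smooth over $k$.
\end{example}

Over an imperfect field there is a smaller example, in which the perfect derived category has finite dimensional $\Hom$-spaces.

\begin{example}\label{ex:field}
Let $k$ have characteristic $p$ and let $a\in k\setminus k^p$. Put $f=x^p-a$ and $K=k[x]/(f)$. Let\footnote{This is a variant of the construction in \cite{Schlichting,DS}, with $k[x]$ and $f$ in place of $\ZZ$ and a prime.} $A=k[x]\otimes k[\epsilon,\epsilon^{-1}]$, where $|x|=0$, $|\epsilon|=-1$, $dx=0$ and $d\epsilon=f$. This dg-algebra is obtained from $k[x]$ by adjoining the bimodule $k[x]\epsilon$ and then inverting the central cycle $\tau=\epsilon^2$. By Lemma \ref{lem:permanence} it is hfp.

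We have $d(\epsilon^m)=f\epsilon^{m-1}$ for odd $m$, and $d(\epsilon^m)=0$ for even $m$. So $B=H^\ast(A)=K[\tau,\tau^{-1}]$ is a graded field, and the argument of \cite{RV1} applies. Namely, $H^\ast$ identifies both $D(A)$ and $D(B)$ with the category of graded $B$-modules, compatibly with $k$ and with the shift. On both sides the distinguished triangles are the direct sums of rotations of trivial ones. Hence $D(A)\cong D(B)$.

If the commutative dg-algebra $B$ were smooth, then $B\Lotimes_{B\otimes B}B$ would have cohomology of finite rank over $B$. But $f'=0$, so $\operatorname{HH}_i(K/k)\cong K$ for all $i\ge0$. By the K\"unneth formula the rank is infinite.
\end{example}

\begin{remark}
The scalars $q_{ij}$ in Example \ref{ex:main} serve only to lower the global dimension: $S$ has global dimension at least $r$, whereas $S^q$ has global dimension at most $2$. None of our dg-algebras is proper, and we do not decide the question under the extra hypothesis of properness.
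\end{remark}

We now prove the lemmas quoted above. The first two use Jacobson's description of $T$ \cite{Jacobson}. The monomials $s^at^b$ with $a,b\ge0$ form a basis of $T$. The idempotent $e=1-st$ is non-zero and satisfies $es=0=te$. Hence
\begin{equation}\label{eq:units}
et^bs^ae=\delta_{ab}e,\qquad eTe=ke,\qquad eT=\bigoplus_{b\ge0}k\,et^b .
\end{equation}
The elements $s^aet^b$ form a basis of the ideal $I=TeT$, and $T/I=k[t,t^{-1}]$.

\begin{lemma}\label{lem:dimension}
The right global dimension of $Q$ is at most $1$, and that of $\Lambda$ is at most $2$.
\end{lemma}
\begin{proof}
McConnell and Pettit proved that a quantum torus whose parameters $(q_{ij})_{i<j}$ are multiplicatively independent is hereditary \cite[Cor.\ 3.10]{MP}. This applies to $Q$, and to the subalgebra generated by any subset of the $y_i$ together with their inverses.

Consider the algebras $\Gamma=(R_1\otimes\cdots\otimes R_r)^q$ in which each $R_i$ is one of $T$, $k[t,t^{-1}]$ and $k$. We claim that they have weak global dimension $\le1$, and we use induction on the number of factors equal to $T$. If there are none, then $\Gamma$ is one of the hereditary algebras just mentioned.

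Suppose $R_i=T$. Write $s$, $t$, $e$ for the elements $s_i\otimes y_i^{-1}$, $t_i\otimes y_i$, $(1-s_it_i)\otimes1$ of $\Gamma$. They satisfy the same relations as in $T$. Put $J=\Gamma e\Gamma$. Then $J$, $\Gamma/J$ and $e\Gamma e$ are obtained from $\Gamma$ by replacing the factor $R_i$ by $I$, $k[t,t^{-1}]$ and $k$ respectively. So the induction hypothesis applies to $\Gamma/J$ and $e\Gamma e$. Given a $\Gamma$-module $Z$, it suffices to show that $Z/ZJ$ and $ZJ$ have flat dimension $\le 1$.

The ideal $J$ is the increasing union of the direct summands $p_m\Gamma$ of $\Gamma$, where $p_m=\sum_{a<m}s^aet^a$. So $\Gamma/J$ is a filtered colimit of projective $\Gamma$-modules, and flat $\Gamma/J$-modules are flat over $\Gamma$. This takes care of $Z/ZJ$.

By \eqref{eq:units}, $e\Gamma$ is a free left $e\Gamma e$-module with basis $(et^b)_{b\ge0}$. The surjection
\[
Ze\otimes_{e\Gamma e}e\Gamma=\bigoplus_{b\ge0}Ze\longrightarrow ZJ,\qquad (z_b)_b\longmapsto\sum_bz_bt^b,
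\]
is injective, because right multiplication by $s^ae$ recovers $z_a$. The functor $-\otimes_{e\Gamma e}e\Gamma$ is exact, and it preserves flat modules since $e\Gamma$ is projective over $\Gamma$. Applying it to a flat resolution of $Ze$ of length one takes care of $ZJ$, and proves the claim.

In particular every right ideal of $\Lambda$ is flat. It is also countably presented, as $\Lambda$ has countable dimension over $k$. A countably presented flat module has projective dimension $\le1$ \cite{Jensen}. Hence cyclic $\Lambda$-modules have projective dimension $\le2$, and this bounds the global dimension.
\end{proof}

\begin{lemma}\label{lem:koszul}
The cohomology of $C$ is concentrated in degrees $0$ and $-n$. The left $S$-module $H^{-n}(C)$ is the union of an infinite strictly increasing chain of submodules.\footnote{This is an analogue for $T^{\otimes r}$ of the phenomenon found by Stallings \cite{Stallings} and Bieri \cite{Bieri} in products of free groups, where finite generation first fails at a high syzygy.}
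\end{lemma}
\begin{proof}
Make $T$ into a $k[z]$-module by letting $z$ act as right multiplication by $s$. Put $L=k[z,z^{-1}]$ and $N=L/k[z]$. The operator $z$ sends $s^aet^b$ to $s^aet^{b-1}$ for $b>0$, and it kills $s^ae$. So $I$ is a direct sum of copies of $N$, indexed by $a\ge0$. Moreover $T/I\cong L$. As $I$ is injective over $k[z]$, we get $T\cong I\oplus L$ as $k[z]$-modules.

The elements $z_i-z_r$, for $1\le i\le n$, form a regular sequence in $k[z_1,\dots,z_r]$ with quotient $k[z]$. Therefore
\[
C\cong T^{\otimes r}\Lotimes_{k[z_1,\dots,z_r]}k[z]\cong
\underbrace{T\Lotimes_{k[z]}\cdots\Lotimes_{k[z]}T}_{r\text{ factors}}
\]
in $D(k[z])$, where $z$ acts on $C$ by right multiplication by $s_r$. Over $k[z]$ we have $L\Lotimes L=L$ and $L\Lotimes N=0$. Tensoring the triangle $k[z]\to L\to N$ with $N$ then gives $N\Lotimes N=N[1]$. It follows that $C$ is isomorphic in $D(k[z])$ to the direct sum of $L$ and of infinitely many copies of $N[n]$.

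This proves the first assertion. It also shows that the kernels of $z,z^2,z^3,\dots$ on $H^{-n}(C)$ increase strictly and exhaust $H^{-n}(C)$. They are $S$-submodules because $z$ commutes with the left action of $S$.
\end{proof}

\begin{lemma}\label{lem:equivalence}
Let $A$ be a dg-algebra such that $B=H^\ast(A)$ is concentrated in degrees divisible by $n$ and has graded right global dimension $\le d$, where $d\ge1$. If $n\ge6d+4$ then there is a $k$-linear exact equivalence $D(A)\cong D(B)$.\footnote{We claim no novelty for this lemma. The proof is that of \cite{RSV}, based on the truncated twisted complexes of \cite{RV2}, with free modules of infinite rank allowed. For ring spectra, results of this type with sharper bounds are proved in \cite{PP}, following work of Franke. We include the argument because we need the equivalence to be $k$-linear and defined on the whole derived category.}
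\end{lemma}
\begin{proof}
For $A_\infty$-algebras and twisted complexes we refer to \cite{Lefevre} and \cite[Ch.~I]{Seidel}. Let $A'=(B,m_2,m_3,\dots)$ be a strictly unital minimal model of $A$. Since $m_i$ has degree $2-i$, we have
\begin{equation}\label{eq:vanishing}
m_i=0\qquad\text{for }3\le i\le n+1.
\end{equation}

For $E\in\{A,A',B\}$ consider the $A_\infty$-category of free $E$-modules. Its objects are graded vector spaces of arbitrary dimension, its morphism spaces are $\Hom_k(V,W\otimes E)$, and its operations are induced by those of $E$. Let $\Tw(E)$ be the category of twisted complexes over it. Thus an object of $\Tw(E)$ is a graded vector space $V=V_1\oplus\cdots\oplus V_l$ with a strictly triangular solution $\delta\colon V\to V\otimes E$ of the Maurer--Cartan equation. We say that it has $l$ blocks.

A strictly unital quasi-isomorphism $A'\to A$ induces a quasi-equivalence between the categories of free modules, because $\Hom_k(V,W\otimes-)$ is exact. Hence it induces an exact equivalence $H^0\Tw(A')\cong H^0\Tw(A)$. The objects of $\Tw(A)$ are semi-free dg-modules, so $H^0\Tw(A)$ is a full triangulated subcategory of $D(A)$.

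Every $Z\in D(A)$ is isomorphic to a twisted complex with at most $d+1$ blocks. Indeed, by the Eilenberg swindle $H^\ast(Z)$ has a graded free resolution of length $\le d$, and we argue by induction on this length. The first step $V\otimes B\to H^\ast(Z)$ of the resolution lifts to a map $V\otimes A\to Z$. If the length is zero then this map is an isomorphism. Otherwise the cohomology of its fibre has a shorter free resolution, and $Z$ is the cone of a map from the fibre to $V\otimes A$. The same argument works for $B$. We conclude that
\[
D(A)\cong H^0\Tw(A'),\qquad D(B)\cong H^0\Tw(B),
\]
and that on each side nothing is lost by keeping only the twisted complexes with at most $2d+2$ blocks.

For such twisted complexes, a term containing more than $2d+1$ consecutive copies of $\delta$ vanishes. So the Maurer--Cartan equation, the differential and the composition in $\Tw(A')$ only involve operations $m_i$ with
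\[
i\le 2+3(2d+1)=6d+5\le n+1 .
\]
By \eqref{eq:vanishing} they only involve $m_2$. Hence the full subcategories of $H^0\Tw(A')$ and $H^0\Tw(B)$ on the objects with at most $2d+2$ blocks are \emph{equal} as $k$-linear categories, and they have the same shift functor.

On either side, every morphism is isomorphic to the class of a closed morphism $g$ between twisted complexes with at most $d+1$ blocks. So a triangle is distinguished if and only if it is isomorphic to the standard triangle of such a $g$. The cone of $g$ has at most $2d+2$ blocks, and the standard triangle is given by the same matrices on both sides. Thus the distinguished triangles agree as well.
\end{proof}

\begin{lemma}\label{lem:hfp}
If $k$ is not algebraic over a finite field, then the dg-algebra $A$ of Example \ref{ex:main} is hfp.
\end{lemma}
\begin{proof}
We build $A$ by the two operations in Lemma \ref{lem:permanence} below. The functor $R\mapsto R^q$ is exact, and multiplication in $Q$ makes it monoidal. So it preserves quasi-isomorphisms, relative tensor products and tensor algebras.

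Let $E=k\langle s,t,h\rangle$, where $h$ has degree $-1$ and weight $0$, and $dh=ts-1$. Then $E\to T$ is a quasi-isomorphism. To see this, filter $E$ by word length, counting $h$ twice. In the associated graded complex $dh=ts$. That complex is a direct sum, indexed by the words in $s,t$, of tensor products of acyclic two-term complexes, with one factor for each occurrence of $ts$ in the word. Here we use that two such occurrences cannot overlap. Only the words $s^at^b$ contribute to the cohomology.

Let $R=T^{\otimes(i-1)}$ and assume that $\Gamma=R^q$ is hfp, hence smooth. We show that $(R\otimes T)^q$, or equivalently $(R\otimes E)^q$, is hfp, by adjoining $s$, $t$ and $h$ one at a time. Let $E'\subset E$ be the subalgebra obtained so far and $v$ the next generator, and put $\Gamma'=(R\otimes E')^q$. Then
\[
(R\otimes E'\langle v\rangle)^q=\TT_{\Gamma'}(W,c),\qquad
W=\Gamma'\otimes_\Gamma(R\otimes kv)^q\otimes_\Gamma\Gamma',
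\]
where $c$ is induced by $dv\in E'$. Up to shift, the $\Gamma$-bimodule $(R\otimes kv)^q$ is $\Gamma$ twisted on one side by an automorphism. So it is perfect. Moreover $\Gamma'$ is semi-free over $\Gamma$ on both sides. Hence $W$ is perfect as a $\Gamma'$-bimodule and semi-free as a left $\Gamma'$-module, and Lemma \ref{lem:permanence}(1) applies. By induction on $i$ we find that $\Lambda$ is hfp.

The same argument, with $k[t]$ in place of both $T$ and $E$, shows that the quantum polynomial ring $(k[t]^{\otimes r})^q$ is hfp. Inverting the normal element $y_1\cdots y_r$ gives $Q$, which is therefore hfp by Lemma \ref{lem:permanence}(2).

The product $\Lambda\times Q$ is hfp too. Indeed, being hfp amounts to compactness in the Morita homotopy theory of dg-categories \cite[\S2]{TV}, and there finite products are coproducts. Finally $A=\TT_{\Lambda\times Q}(X,0)$, where $X$ is a bounded complex of finitely generated projective $(\Lambda\times Q)$-bimodules. So Lemma \ref{lem:permanence}(1) applies once more.
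\end{proof}

\begin{lemma}\label{lem:permanence}
Let $\Gamma$ be an hfp dg-algebra.
\begin{enumerate}
\item Let $W$ be a perfect dg $\Gamma$-bimodule which is h-flat as a left module, and let $c\colon W\to\Gamma$ be a closed bimodule map of degree one. Let $\TT_\Gamma(W,c)$ be the tensor algebra of $W$ over $\Gamma$, with the derivation extending $c$ added to its differential. Then $\TT_\Gamma(W,c)$ is hfp.
\item Let $y\in\Gamma$ be a homogeneous cycle which is normal and not a zero divisor. Then $\Gamma[y^{-1}]$ is hfp.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are standard. Since $\Gamma$ is hfp, it suffices to check that the derived space of maps \emph{under} $\Gamma$, from the given dg-algebra to a dg-algebra $\Gamma'$, commutes with filtered homotopy colimits in $\Gamma'$.

(1) Filtering by tensor length and using h-flatness, we see that replacing $W$ by a cofibrant resolution changes $\TT_\Gamma(W,c)$ by a quasi-isomorphism. The space in question is then the space of null-homotopies of the bimodule map $W\to\Gamma[1]\to\Gamma'[1]$. This commutes with filtered homotopy colimits because $W$ is perfect.

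(2) The dg-module $\Gamma[y^{-1}]$ is the increasing union of the free modules $y^{-m}\Gamma$, and the successive quotients are quasi-isomorphic to shifts of the cone of $y$. As $y$ acts invertibly on $\Gamma[y^{-1}]$, this dg-algebra is the derived localization of $\Gamma$ at $y$ \cite{BCL}. So the space in question is contractible if $y$ becomes invertible in $H^\ast(\Gamma')$, and empty otherwise. An element which is invertible in a filtered colimit of graded rings is invertible at some stage, and the assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bieri}
R.~Bieri, \emph{Homological dimension of discrete groups}, Queen Mary College Mathematics Notes, London, 1976.

\bibitem{BCL}
C.~Braun, J.~Chuang, and A.~Lazarev, \emph{Derived localisation of algebras and modules}, Adv. Math. \textbf{328} (2018), 555--622.

\bibitem{DS}
D.~Dugger and B.~Shipley, \emph{A curious example of triangulated-equivalent model categories which are not Quillen equivalent}, Algebr. Geom. Topol. \textbf{9} (2009), 135--166.

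\bibitem{Jacobson}
N.~Jacobson, \emph{Some remarks on one-sided inverses}, Proc. Amer. Math. Soc. \textbf{1} (1950), 352--355.

\bibitem{Jensen}
C.~U. Jensen, \emph{On homological dimensions of rings with countably generated ideals}, Math. Scand. \textbf{18} (1966), 97--105.

\bibitem{Lefevre}
K.~Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, Ph.D. thesis, Universit\'e Paris 7, 2003.

\bibitem{Lunts}
V.~A. Lunts, \emph{Categorical resolution of singularities}, J. Algebra \textbf{323} (2010), 2977--3003; arXiv:0905.4566.

\bibitem{LS}
V.~A. Lunts and O.~M. Schn\"urer, \emph{Smoothness of equivariant derived categories}, Proc. Lond. Math. Soc. (3) \textbf{108} (2014), 1226--1276.

\bibitem{MP}
J.~C. McConnell and J.~J. Pettit, \emph{Crossed products and multiplicative analogues of Weyl algebras}, J. London Math. Soc. (2) \textbf{38} (1988), 47--55.

\bibitem{PP}
I.~Patchkoria and P.~Pstr\c{a}gowski, \emph{Adams spectral sequences and Franke's algebraicity conjecture}, arXiv:2110.03669.

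\bibitem{RSV}
A.~Rizzardo, J.~Symons, and M.~Van den Bergh, \emph{New examples of non-unique enhancements for triangulated categories}, arXiv:2603.25117.

\bibitem{RV1}
A.~Rizzardo and M.~Van den Bergh, \emph{A note on non-unique enhancements}, Proc. Amer. Math. Soc. \textbf{147} (2019), 451--453.

\bibitem{RV2}
A.~Rizzardo and M.~Van den Bergh, \emph{A $k$-linear triangulated category without an enhancement}, Ann. of Math. (2) \textbf{191} (2020), 393--437.

\bibitem{Schlichting}
M.~Schlichting, \emph{A note on $K$-theory and triangulated categories}, Invent. Math. \textbf{150} (2002), 111--116.

\bibitem{Seidel}
P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, Z\"urich, 2008.

\bibitem{Stallings}
J.~Stallings, \emph{A finitely presented group whose 3-dimensional integral homology is not finitely generated}, Amer. J. Math. \textbf{85} (1963), 541--543.

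\bibitem{TV}
B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 387--444.

\end{thebibliography}
\end{document}
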